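\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, amsmath, amsthm, mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fm}{\mathbb{F}_m}
\newcommand{\Fmb}{\overline{\mathbb{F}}_m}
\newcommand{\pb}{\overline{p}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\modf}[2]{\mathcal{M}_{#1}({#2})}
\newcommand{\kro}[2]{\genfrac(){}{}{#1}{#2}}
\def\smat#1{\left(\begin{smallmatrix} #1 \end{smallmatrix}\right)}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
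\newtheorem{thm}[equation]{Theorem}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Overpartition congruences modulo every odd integer]
{Ramanujan-type congruences for the overpartition function modulo every odd integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We show that the overpartition congruence $\pb(40n+35) \equiv 0 \pmod 5$ has
	an explicit counterpart modulo every odd integer $M$, on a progression whose
	difference involves only the primes dividing $2M$.
	For every prime $m \geq 13$ we find all the congruences modulo $m$ on
	progressions of difference $2^a m$.
	For every $M$ with a prime factor larger than $5$, we determine which sets
	of primes can make up the difference of a congruence modulo $M$.
\end{abstract}

\maketitle

\section{Introduction}

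Ramanujan \cite{ramanujan} discovered that the partition function $p(n)$
satisfies
\begin{align*}
	p(5n+4) & \equiv 0 \pmod{5},\\
	p(7n+5) & \equiv 0 \pmod{7},\\
	p(11n+6) & \equiv 0 \pmod{11}.
\end{align*}
Ahlgren and Boylan \cite{ahlgren-boylan} proved that there are no further
congruences of the form $p(mn+B) \equiv 0 \pmod m$ with $m$ prime.
Ono \cite{ono} did obtain congruences modulo every prime $m \geq 5$, at the price
of putting into the difference of the progression a power of an auxiliary prime,
supplied by Chebotarev's theorem.

\medskip

An overpartition \cite{corteel-lovejoy} is a partition together with a subset of
its distinct parts.
We denote by $\pb(n)$ the number of overpartitions of $n$.
By a \emph{congruence modulo $M$ with difference $A$} we mean a statement
\begin{equation}
	\label{eqn:cong}
	\pb(An+B) \equiv 0 \pmod M \qquad \text{for every } n \geq 0,
\end{equation}
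where $0 \leq B < A$.
Dewar \cite{dewar} showed that there are none in which $A = M$ is an odd prime.
Treneer \cite{treneer} extended Ono's theorem to a class of functions which
includes $\pb(n)$.
Ryan, Sirolli, Villegas-Morales and Zheng \cite{rsvz} made her result explicit
for small primes $m$: they found infinitely many auxiliary primes for
$m \leq 11$, finitely many for $m = 13, 17, 19$, and none for larger $m$.

A few congruences are known which need no auxiliary odd prime, such as
\begin{align}
	\nonumber
	\pb\left(5(8n+7)\right) & \equiv 0 \pmod{5},\\
	\label{eqn:wei11}
	\pb\left(11(8n+5)\right) & \equiv 0 \pmod{11},\\
	\nonumber
	\pb\left(4^3 \cdot 13(8n+7)\right) & \equiv 0 \pmod{13}.
\end{align}
The first was conjectured by Hirschhorn and Sellers \cite{hs} and proved by Chen
and Xia \cite{chen-xia}.
The other two were recently proved by Wei \cite{wei}.
Such congruences have been found one prime at a time.
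The purpose of this article is to show that they exist modulo \emph{every} odd
integer, and to classify them.

\begin{thm}
	\label{thm:odd}
	Let $M > 1$ be odd.
	There is a positive integer $K$ such that
	\begin{equation*}
		\pb\left(4^{jK-1} N\right) \equiv 0 \pmod M
	\end{equation*}
	for every $j \geq 1$ and every $N \equiv 3 \pmod 8$ which is divisible by
	all the primes dividing $M$.
	One can take for $K$ the order of $\GL_{2M}(\Z/M\Z)$.
\end{thm}

For a prime modulus a much smaller $K$ can be read off from modular forms of
level one.
Define polynomials $u_n \in \Z[1/2][t]$ by
\begin{equation}
	\label{eqn:un}
	u_0 = 0, \qquad u_1 = 1, \qquad u_{n+1} = t\,u_n - \tfrac18 u_{n-1}.
\end{equation}

\begin{thm}
	\label{thm:prime}
	Let $m \geq 7$ be a prime, and let $\chi_m(t)$ be the characteristic
	polynomial of the Hecke operator $T(2)$ on the modular forms of weight $m-3$
	and level $1$.
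	Let $K_m$ be the least positive integer $n$ such that $\chi_m$ divides
	$u_n$ in $\Fm[t]$.
	Then Theorem~\ref{thm:odd} holds for $M = m$ with $K = K_m$.
\end{thm}

\begin{table}[ht]
\begin{tabular}{c|c|l}
	$m$ & $K_m$ & divisible by $m$ for every $n$
	\\\hline
	$7$ & $7$ & $\pb\left(4^{6} \cdot 7(8n+5)\right)$ \\
	$11$ & $10$ & $\pb\left(4^{9} \cdot 11(8n+1)\right)$ \\
	$13$ & $4$ & $\pb\left(4^{3} \cdot 13(8n+7)\right)$ \\
	$17$ & $8$ & $\pb\left(4^{7} \cdot 17(8n+3)\right)$ \\
	$19$ & $18$ & $\pb\left(4^{17} \cdot 19(8n+1)\right)$ \\
	$23$ & $11$ & $\pb\left(4^{10} \cdot 23(8n+5)\right)$ \\
	$29$ & $420$ & $\pb\left(4^{419} \cdot 29(8n+7)\right)$
\end{tabular}
\caption{The first cases of Theorem~\ref{thm:prime}.}
\label{tab:Km}
\end{table}

Our next result is the analogue, in this setting, of the theorem of Ahlgren and
Boylan.
For $m \geq 13$ the congruences with difference $2^a m$ form exactly two
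families, and both lie on the integers $4^j(8n+3)$.

\begin{thm}
	\label{thm:class}
	Let $m \geq 13$ be a prime.
	There are positive integers $K_{m,0}$ and $K_{m,-1}$ with the following
	property.
	Let $a \geq 0$, let $0 \leq B < 2^a m$, and let $\delta = \kro{-B}{m}$.
	Then
	\begin{equation*}
		\pb\left(2^a m n + B\right) \equiv 0 \pmod m
	\end{equation*}
	for every $n \geq 0$ if and only if $\delta \neq 1$ and $B = 4^{j-1} N$,
	where $N \equiv 3 \pmod 8$, $j$ is a positive multiple of $K_{m,\delta}$,
	and $a \geq 2j+1$.
\end{thm}

The bound on $m$ is sharp, since \eqref{eqn:wei11} concerns integers congruent
to $7$ modulo $8$.
The two periods can be computed; see Remark~\ref{rmk:periods}.

Theorem~\ref{thm:odd} is also the missing case in the answer to a broader
question: which primes can appear in the difference of a congruence?

\begin{thm}
	\label{thm:support}
	Let $M$ be a positive integer, and let $\Sigma$ be a finite set of primes.
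	If $\Sigma$ has at least two elements and contains every odd prime dividing
	$M$, then there is a congruence modulo $M$ whose difference has $\Sigma$ as
	its set of prime factors.
	The converse holds if $M$ has a prime factor $m \geq 7$.
\end{thm}

The primes $2$, $3$ and $5$ are true exceptions to the converse:
$\pb(8n+7)$ is divisible by $64$ \cite{hs}, $\pb(27n+18)$ by $3$ \cite{hs12}, and
$\pb(625n+125)$ by $5$ \cite{cswz}.

Finally, on the class $3$ modulo $8$ the infinite families of \cite{rsvz} extend
to $m = 13, 17$.

\begin{thm}
	\label{thm:1317}
	Let $m \in \{13,17\}$, let $\ell$ be an odd prime, and let $n$ be prime to
	$\ell$.
	\begin{enumerate}
		\item If $\ell^3 \equiv -1 \pmod m$ and $m \ell n \equiv 3 \pmod 8$,
			then $\pb(m\ell^3 n) \equiv 0 \pmod m$.
		\item If $1 + \ell^{m-4} \equiv \kro{-n}{\ell} \ell^{(m-5)/2} \pmod m$
			and $m n \equiv 3 \pmod 8$,
			then $\pb(m\ell^2 n) \equiv 0 \pmod m$.
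	\end{enumerate}
\end{thm}

Our results also yield the congruences modulo $7$, $17$ and $23$ conjectured in
\cite{wei}; see Corollary~\ref{coro:wei}.

\medskip

The idea of replacing Chebotarev's theorem by the periodicity of a linear
recurrence is due to Yang \cite{yang}, who applied it to $p(n)$ at primes not
dividing the level.
We apply it at the prime $2$, which does divide the level.
The sequence $\pb(4^j N)$ has a natural continuation to $j = -1$, and the new
observation is that this term vanishes identically for $N \equiv 3 \pmod 8$.

The hard part of Theorem~\ref{thm:class} is to exclude the other $2$-adic square
classes for all $j$ at once.
The sequences involved are periodic modulo $m$, so bounds for orders of poles
give no information when $j$ is large.
We use instead a linear functional which is an eigenvector for $U(4)$.
It comes from the residue theorem on the $\lambda$-line in characteristic $m$,
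applied to ternary theta series with harmonic polynomials of degrees $m$ and
$m+2$.
The remaining non-existence arguments adapt methods of Radu \cite{radu} and of
Kiming and Olsson \cite{kiming-olsson}.

\bigskip

Section~\ref{sect:prelims} collects facts about modular forms of level $4$ and
their reductions.
Section~\ref{sect:U} studies the operator $U(4)$ in weight $-1/2$, and
Section~\ref{sect:theta} constructs the functional just mentioned.
The theorems above are proved in Section~\ref{sect:proofs}.

\section{Preliminaries}
\label{sect:prelims}

\subsection*{Modular forms of level 4}

Let $q = e^{2\pi i \tau}$ and $D = q \, d/dq$.
Operators are written on the left, and
$U(d) \sum c(n) q^n = \sum c(dn) q^n$.
A series \emph{vanishes on} a set of integers if its coefficients indexed by that
set are zero.

Consider the theta functions
\begin{equation*}
	x = \sum_{n \in \Z} q^{n^2}, \qquad
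	y = \sum_{n \in \Z} q^{(n+1/2)^2}, \qquad
	z = \sum_{n \in \Z} (-q)^{n^2},
\end{equation*}
and let $\lambda = y^4/x^4 = 16 q - 128 q^2 + \cdots$.
We denote by $X, Y, Z$ the series obtained from $x, y, z$ by replacing $q$ with
$q^4$.
All the exponents in $Y$ are congruent to $1$ modulo $8$.
We will use the classical identities (see \cite[Ch. 2]{borwein})
\begin{gather}
	\nonumber
	x^4 = y^4 + z^4, \qquad x = X + Y, \qquad z = X - Y, \\
	\label{eqn:classical}
	D\lambda = x^4 \lambda (1-\lambda), \qquad
	x^2 = \sum_{n \geq 0} \binom{2n}{n}^2 \left(\frac{\lambda}{16}\right)^n.
\end{gather}
The generating function for $\pb(n)$ is $1/z$ (see \cite{corteel-lovejoy}).
It is more convenient to work with
\begin{equation*}
	f = \frac1x = \sum_{n \geq 0} (-1)^n \pb(n) q^n.
\end{equation*}

For $k \geq 0$ let $\modf{k/2}{4}$ be the space of holomorphic modular forms on
$\Gamma_0(4)$ which transform like $x^k$.
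It has the basis $x^{k-4j} y^{4j}$, $0 \leq j \leq k/4$.
The form $x$ vanishes only at the cusp $1/2$, and $y^4$ only at $\infty$.
For a $\Z[1/2]$-algebra $R$ we let
\begin{equation*}
	\calP_k(R) = \left\{x^k p(\lambda) : p \in R[\lambda], \ \deg p \leq k/4\right\}
	\subseteq R[[q]].
\end{equation*}
Since the basis is triangular, $\calP_k(R)$ is free over $R$, and
$\calP_k(\Z[1/2])$ consists of all the forms with coefficients in $\Z[1/2]$.
Thus $\calP_k(R)$ is stable under $U(4)$.
It is also stable under the Fricke involution
$(W(4) g)(\tau) = (-2i\tau)^{-k/2} g(-1/4\tau)$, which sends $x^k p(\lambda)$ to
$x^k p(1-\lambda)$.

For $k = 2\kappa+1 \geq 3$ and an odd prime $\ell$, the Hecke operator on
$\modf{k/2}{4}$ is
\begin{equation}
	\label{eqn:hecke}
	T(\ell^2) \sum c(n) q^n = \sum \left(c(\ell^2 n)
	+ \kro{(-1)^\kappa n}{\ell} \ell^{\kappa-1} c(n)
	+ \ell^{2\kappa-1} c(n/\ell^2)\right) q^n.
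\end{equation}
The plus space $\mathcal{M}^+$ consists of the forms in $\modf{k/2}{4}$ which
vanish on the integers $n$ with $(-1)^\kappa n \equiv 2, 3 \pmod 4$.
The following is due to Niwa \cite{niwa} and Kohnen
\cite[Prop. 2 and Thm. 1]{kohnen}.

\begin{prop}
	\label{prop:kohnen}
	Let $\kappa \geq 2$ and $\alpha = \kro{2}{2\kappa+1} 2^\kappa$.
	\begin{enumerate}
		\item The operator $Q = W(4) U(4)$ on $\modf{\kappa+1/2}{4}$ satisfies
			$(Q-\alpha)(Q+\alpha/2) = 0$, and $\mathcal{M}^+ = \ker(Q-\alpha)$.
		\item Formula \eqref{eqn:hecke} with $\ell = 2$, summed over
			$(-1)^\kappa n \equiv 0,1 \pmod 4$, defines an operator $T(4)$ on
			$\mathcal{M}^+$.
			There is an isomorphism $\mathcal{M}^+ \to \modf{2\kappa}{1}$ which
			carries $T(\ell^2)$ to $T(\ell)$ for every prime $\ell$.
	\end{enumerate}
\end{prop}

\subsection*{The $q$-expansion principle}

We quote \cite[VII, Coro. 3.12]{deligne-rapoport} in the form given in
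\cite[Prop. 2.2]{abr}.

\begin{prop}
	\label{prop:DR}
	Let $F$ be a holomorphic modular form of integral weight on $\Gamma(L)$.
	Assume that its coefficients lie in a number field containing the $L$-th
	roots of unity, and that they are integral at a prime $\mathfrak m$ above
	$m$.
	Let $m^t$ be the exact power of $m$ dividing $L$, and let
	$\gamma \in \Gamma_0(m^t)$.
	Then $F \vert \gamma$ is integral at $\mathfrak m$, and it vanishes modulo
	$\mathfrak m$ if and only if $F$ does.
\end{prop}

The analogue of the next lemma for $p(n)$ was proved by Radu \cite{radu}; see
\cite{andersen} for other weakly holomorphic forms.

\begin{lemma}
	\label{lem:radu}
	Suppose that \eqref{eqn:cong} holds with $M = m$ an odd prime.
	\begin{enumerate}
		\item If $u$ is prime to $2A$, then $\pb(N) \equiv 0 \pmod m$ for every
			$N \equiv u^2 B \pmod A$.
		\item The prime $m$ divides $A$.
	\end{enumerate}
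\end{lemma}

\begin{proof}
	Let $F_B = A^{-1} \sum_{j \bmod A} e^{-2\pi i jB/A} f(\tau + j/A)$, the part
	of $f$ with exponents congruent to $B$ modulo $A$.
	For $\gamma = \smat{u & b \\ c & d} \in \Gamma_0(4A^2)$ we have
	\begin{equation*}
		\smat{1 & j/A \\ 0 & 1} \gamma = \gamma' \smat{1 & jd^2/A \\ 0 & 1},
	\end{equation*}
	where $\gamma' \in \Gamma_0(4A^2)$ has bottom row $(c, d - cjd^2/A)$.
	For fixed $c$ the theta multiplier depends only on $d$ modulo $c/A^2$, so it
	takes the same value at $\gamma$ and $\gamma'$.
	Hence $F_B^4 \vert \gamma = F_{u^2 B}^4$.
	In particular, if $\Delta$ is the discriminant function and $s$ is large,
	then $F_B^4 \Delta^s$ is a holomorphic form on $\Gamma(4A^2)$.
	Applying Proposition~\ref{prop:DR} to it gives (a).

	Suppose now that $m \nmid A$.
	Passing to a subprogression, we can assume that $A$ is even.
	Then $F_B = \pm A^{-1} \sum_j e^{-2\pi i jB/A} z(\tau+j/A)^{-1}$.
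	As $\tau \to i\infty$ we have
	$z(-1/\tau) \sim (2\tau/i)^{1/2} q^{1/16}$, whereas
	\begin{equation*}
		z(-1/\tau + j/A)^{-1} = O\left(|\tau|^{-1/2} |q|^{-1/(16c^2)}\right)
	\end{equation*}
	if $j/A$ has denominator $c \geq 2$.
	So the expansion of $F_B^4 \vert \smat{0 & -1 \\ 1 & 0}$ starts with
	$-q^{-1/4}/(4A^4)$.
	This coefficient is a unit at $m$, contradicting
	Proposition~\ref{prop:DR}.
\end{proof}

\subsection*{Reduction modulo $m$}

Let $m$ be an odd prime.
We regard $\Fm(\lambda)$ as a subfield of $\Fm((q))$.
Zeros and poles refer to the projective $\lambda$-line over $\Fmb$, on which $q$
is a local parameter at $0$.
The \emph{degree} of a rational function is the order of its pole at $\infty$.
The differential
\begin{equation*}
	\omega = \frac{d\lambda}{\lambda(1-\lambda)} = x^4 \, \frac{dq}{q}
\end{equation*}
has simple poles at $0$ and $1$, and no other zeros or poles.

Let
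\begin{equation*}
	H = \sum_{n=0}^{(m-1)/2} \binom{2n}{n}^2 \left(\frac{\lambda}{16}\right)^n
	= \sum_{n=0}^{(m-1)/2} \binom{(m-1)/2}{n}^2 \lambda^n \quad \in \Fm[\lambda]
\end{equation*}
be Deuring's polynomial.
It is the reduction of the Legendre polynomial of degree $(m-1)/2$ evaluated at
$1-2\lambda$, so that
\begin{equation}
	\label{eqn:Hsym}
	H(1-\lambda) = (-1)^{(m-1)/2} H(\lambda).
\end{equation}
Its roots are simple \cite{igusa}, and different from $0$ and $1$.
By \eqref{eqn:classical} and Lucas's theorem we have $x^2 = H x^{2m}$; that is,
\begin{equation}
	\label{eqn:hasse}
	x^{2(m-1)} H = 1.
\end{equation}
Hence $Dx/x = DH/(2H)$, and for $r \in \Fm(\lambda)$ and $k \in \Z$ we get
\begin{equation}
	\label{eqn:partial}
	D(x^k r) = x^{k+4} \partial_k r, \qquad
	\partial_k r = \lambda(1-\lambda) \left(r' + \frac k2 \frac{H'}{H} r\right).
\end{equation}
The operator $\partial_k$ raises degrees by at most one, and it anticommutes with
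the substitution $\lambda \mapsto 1-\lambda$.
If $r$ has order $v$ at a root of $H$, then $\partial_k r$ has order $v-1$ there
when $v + k/2 \not\equiv 0 \pmod m$, and order at least $v$ otherwise.

For $G = \sum c(N) q^N$ and $\delta \in \{0,\pm1\}$, we denote by $G^{(\delta)}$
the sum of the terms with $\kro{-N}{m} = \delta$.
Letting $\Xi = (-D)^{(m-1)/2}$, we have
\begin{equation}
	\label{eqn:proj}
	G^{(0)} = G - \Xi^2 G, \qquad G^{(\pm1)} = \tfrac12 \left(\Xi^2 G \pm \Xi G\right).
\end{equation}

The following is a local form of the filtration argument of
\cite{kiming-olsson, dewar}.

\begin{lemma}
	\label{lem:orders}
	Let $G = x^k r$ with $r \in \Fm(\lambda)$ nonzero, and suppose that
	$G^{(1)} = 0$ or $G^{(-1)} = 0$.
	Let $v$ be the order of $r$ at a root of $H$.
	Then $v + k/2$ is not congruent modulo $m$ to any of $1, 2, \dots, (m-1)/2$.
\end{lemma}

\begin{proof}
	Each time that $D$ lowers the order by one, the quantity $v + k/2$ increases
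	by one.
	So if the claim failed, the first $(m+1)/2$ applications of $D$ would all
	lower the order.
	Then $x^{-k-4} DG$ would have order $v-1$ and, by \eqref{eqn:hasse},
	$x^{-k-4} \Xi DG$ would have order $v - (m+3)/2$.
	But the hypothesis gives $\Xi DG = \pm DG$.
\end{proof}

Let $\calS$ be the space of series $x^{-1} r$ such that $r \in \Fm(\lambda)$ is
regular at $\infty$ and $\lambda H r$ is a polynomial.

\begin{lemma}
	\label{lem:cartier}
	Let $m \geq 7$.
	Then $U(m)$ maps $\calS$ into $\calP_{m-2}(\Fm)$, and $\calP_{m-2}(\Fm)$
	into $\calS$.
\end{lemma}

\begin{proof}
	The Cartier operator $\mathcal C$ satisfies
	$\mathcal C(G \, dq/q) = (U(m)G) \, dq/q$ and
	$\mathcal C(h^m \phi) = h \, \mathcal C(\phi)$.
	It preserves rational differentials, and turns a pole of order at most $n$
	into a pole of order at most $\lceil n/m \rceil$, for every $n \geq 0$.

	Let $G = x^{-1} r \in \calS$.
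	By \eqref{eqn:hasse} we have $G \, dq/q = (x^{m-6})^m H^{(m-5)/2} r \omega$.
	Hence $U(m) G = x^{m-2} p$, where
	$p \omega = \mathcal C(H^{(m-5)/2} r \omega)$.
	Since $m \geq 7$, the only possible finite poles of $p\omega$ are simple ones
	at $0$ and $1$.
	So $p$ is a polynomial, of degree at most
	$\lceil (m-1)(m-5)/(4m) \rceil \leq (m-3)/4$.

	Now let $G = x^{m-2} p \in \calP_{m-2}(\Fm)$.
	Then $G \, dq/q = (x^{-5})^m H^{-3} p \omega$, so $U(m) G = x^{-1} r$ with
	$r\omega = \mathcal C(H^{-3} p \omega)$.
	The only possible poles of $r$ are simple ones at the roots of $H$.
\end{proof}

\section{The operator $U(4)$ in weight $-1/2$}
\label{sect:U}

Let $\K$ be a field of characteristic different from $2$, and let
$\calV = x^{-1} \K(\lambda) \subseteq \K((q))$.
We write $U = U(4)$, and we define an involution on $\calV$ by
\begin{equation*}
	W\left(x^{-1} r(\lambda)\right) = x^{-1} r(1-\lambda).
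\end{equation*}
The following proposition turns vanishing on a $2$-adic square class into a
linear relation in $\calV$.
Part (a) is Niwa's relation in weight $-1/2$.

\begin{prop}
	\label{prop:U}
	The operator $U$ preserves $\calV$.
	Furthermore, for $G \in \calV$:
	\begin{enumerate}
		\item $UWUG = \tfrac14 UG + \tfrac18 WG$.
		\item $G$ vanishes on the class $3 \bmod 8$ if and only if $WUG = UG$,
			and it vanishes on the class $7 \bmod 8$ if and only if $WUG = -UG$.
		\item If $G$ vanishes on one of the classes $1, 5 \bmod 8$ or
			$2, 6, 10, 14 \bmod 16$, then $WG = 2UG$.
	\end{enumerate}
\end{prop}

\begin{proof}
	Write $G = x^{-1} r(\lambda) = g(x,z)$, where
	$g(a,b) = a^{-1} r(1 - b^4/a^4)$.
	The function $g$ is homogeneous of degree $-1$, and satisfies
	$g(a,ib) = g(a,b)$ and $g(X,Y) = (WG)(q^4)$.
	Since $Y/X = 2q + \cdots$ is transcendental over $\K$, an identity between
	series which is homogeneous in $X,Y$ is an identity of rational functions.
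	We may therefore make invertible linear substitutions in it.

	For $0 \leq e \leq 3$ let $G_{[e]}$ be the part of $G$ with exponents
	congruent to $e$ modulo $4$.
	As $G = g(X+Y,X-Y) \in X^{-1} \K(Y/X)$, there are rational functions $s_e$
	with
	\begin{equation}
		\label{eqn:parts}
		G_{[e]} = Y^e X^{-1-e} s_e\left(Y^4/X^4\right).
	\end{equation}
	In particular $UG = x^{-1} s_0(\lambda) \in \calV$.

	From now on we can assume that $\K$ is algebraically closed.
	Let $\zeta \in \K$ be a primitive $16$-th root of unity, and $i = \zeta^4$.
	Let
	\begin{equation*}
		g_j = G(i^j q) = g(X + i^j Y, X - i^j Y),
		\qquad \text{so that} \qquad
		G_{[e]} = \tfrac14 \sum_{j \bmod 4} i^{-ej} g_j.
	\end{equation*}
	Interchanging $X$ and $Y$ sends $g_j$ to $i^{-j} g_{-j}$, and hence
	$G_{[e]}$ to $G_{[3-e]}$.
	The substitution $\sigma : (X,Y) \mapsto (X+Y,X-Y) = (x,z)$ sends $G_{[0]}$
	to $WUG$, and
	\begin{equation*}
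		g_0 \mapsto \tfrac12 g(X,Y), \quad
		g_1 \mapsto \tfrac{1-i}2 g_3, \quad
		g_2 \mapsto \tfrac12 g(Y,X), \quad
		g_3 \mapsto \tfrac{1+i}2 g_1.
	\end{equation*}
	Therefore
	\begin{equation}
		\label{eqn:master}
		WUG = \tfrac18 g(X,Y) + \tfrac18 g(Y,X)
		+ \tfrac14 \left(G_{[0]} - G_{[1]} - G_{[2]} + G_{[3]}\right).
	\end{equation}
	The exponents in $g(Y,X)$ are congruent to $3$ modulo $4$, so applying $U$
	gives (a).

	Interchanging $X$ and $Y$ in \eqref{eqn:parts} gives
	$G_{[3]} = Y^{-1} s_0(\mu)$, where $\mu = X^4/Y^4$.
	The map $q \mapsto \zeta^2 q$ sends $Y$ to $\zeta^2 Y$ and $X$ to $Z$, hence
	$\mu$ to $1-\mu$.
	So the parts of $G$ with exponents $7$ and $3$ modulo $8$ are, respectively,
	\begin{equation*}
		\frac{s_0(\mu) + s_0(1-\mu)}{2Y}
		\qquad \text{and} \qquad
		\frac{s_0(\mu) - s_0(1-\mu)}{2Y}.
	\end{equation*}
	This proves (b).

	For (c), let $t = Z/X$, so that $Y^4/X^4 = 1-t^4$.
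	If $e \in \{1,2\}$ and $G_{[e]} \neq 0$, then by \eqref{eqn:parts} the
	quotient $G_{[e]}(\zeta^2 q)/G_{[e]}(q)$ lies in $t^{-1-e} \K(t^4)$, so it is
	not constant.
	Thus if $G$ vanishes on the class $1$ or $5$ modulo $8$, then $G_{[1]} = 0$.

	Suppose instead that $G$ vanishes on a class $b \bmod 16$ with
	$b \equiv 2 \pmod 4$.
	Then
	\begin{equation*}
		\sum_{j=0}^3 \zeta^{-bj} G_{[2]}(\zeta^j q) = 0.
	\end{equation*}
	The map $q \mapsto \zeta q$ sends $X$ to $\tfrac{1+i}2 X + \tfrac{1-i}2 Z$
	and $Z$ to $\tfrac{1-i}2 X + \tfrac{1+i}2 Z$.
	So the terms with even $j$ lie in $Y(q)^2 X^{-3} \K(t)$, and those with odd
	$j$ lie in $Y(\zeta q)^2 X^{-3} \K(t)$.
	From $Y^4 = X^4 - Z^4$ we get $Y(\zeta q)^4 / Y(q)^4 = 2it/(1+t^2)$, which
	is not a square in $\K(t)$.
	Hence the two terms with even $j$ add up to zero, and the previous paragraph
	gives $G_{[2]} = 0$.

	Interchanging $X$ and $Y$, we see that in both cases
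	$G_{[1]} = G_{[2]} = 0$; that is, $g_0 = G_{[0]} + G_{[3]}$.
	Applying $\sigma$ gives $\tfrac12 g(X,Y) = (WUG)(q) + (WUG)(-q)$.
	Applying $U$ then gives $\tfrac12 WG = 2UWUG$, and (c) follows from (a).
\end{proof}

By part (a), $U$ is invertible on $\calV$, with $U^{-1} = 8WUW - 2W$.
Moreover, the operator
\begin{equation*}
	T = U + \tfrac18 U^{-1} = U + WUW - \tfrac14 W
\end{equation*}
commutes with $W$.
For $n \in \Z$ we denote
\begin{equation*}
	f_n = U^n f = x^{-1} r_n(\lambda), \qquad w_n = f_n - Wf_n.
\end{equation*}
Since $Wf = f$ we have $w_0 = 0$, and hence
\begin{equation}
	\label{eqn:wn}
	w_n = u_n(T) \, w_1, \qquad n \geq 0.
\end{equation}
From $f = 1/(X+Y)$ we get $f_1 = x^3/z^4$.
Applying part (b) to $G = f_{-1}$ gives the identity behind
Theorem~\ref{thm:odd}.

\begin{coro}
	\label{coro:fminus}
	The series
	\begin{equation*}
		f_{-1} = \frac{8x^3}{y^4} - \frac2x
		= \frac1{2q} + 1 + 8q - 16 q^2 + O(q^4)
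	\end{equation*}
	satisfies $Uf_{-1} = f$, and vanishes on the class $3 \bmod 8$.
\end{coro}

\begin{lemma}
	\label{lem:fn}
	Let $n \geq 1$.
	Then $r_n$ is a polynomial in $1/(1-\lambda)$ without constant term, and
	\begin{equation*}
		Wf_n = 2^{-3n-1} q^{-4^{n-1}} + b_n + O(q),
	\end{equation*}
	where $b_0 = 1$ and $b_{n+1} = b_n/8 + 1/4$.
\end{lemma}

\begin{proof}
	The first claim says that $f_n$ is a polynomial in $x$ and $z^{-4}$.
	Both claims hold for $n = 1$.
	Assume them for $G = f_n$.
	Then the denominator of $G_{[0]}$ is a power of $X^4 - Y^4$, so that of $UG$
	is a power of $z^4$.
	Also $G$ and $g(Y,X)$ are power series, with constant terms $1$ and $0$.
	So \eqref{eqn:master} gives
	$Wf_{n+1} = \tfrac18 (Wf_n)(q^4) + \tfrac14 + O(q)$.
\end{proof}

We now let $\K = \Fm$, with $m$ an odd prime.
Let $\calW \subseteq \calV$ be the span of the series $f_n$ and $Wf_n$ with
$n \geq 1$.
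These series are linearly independent, as one sees from their poles.

\begin{lemma}
	\label{lem:period}
	The maps $G \mapsto G^{(\delta)}$ preserve $\calV$, and commute with $U$
	and $W$.
	Furthermore, for $\delta \in \{0,-1\}$:
	\begin{enumerate}
		\item If $F \in \calW$, then $xF^{(\delta)}$ vanishes at $\infty$ and
			has poles only at roots of $H$.
		\item The sequence $(f_n^{(\delta)})_{n \in \Z}$ is periodic.
		\item There is a positive integer $K_{m,\delta}$ such that, for
			$n \geq 1$, the series $f_{n-1}^{(\delta)}$ vanishes on the class
			$3 \bmod 8$ if and only if $K_{m,\delta}$ divides $n$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	The maps commute with $U$ because $4$ is a square.
	By \eqref{eqn:hasse} and \eqref{eqn:partial},
	\begin{equation*}
		\Xi\left(x^{-1} r\right)
		= (-1)^{(m-1)/2} x^{-1} H^{-1} \partial_{2m-7} \cdots \partial_3 \partial_{-1} r.
	\end{equation*}
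	There are $(m-1)/2$ operators $\partial_k$ here, so by \eqref{eqn:Hsym} the
	operator $\Xi$ commutes with $W$.
	With \eqref{eqn:proj}, this proves the first claim.

	The same formula shows that for $F \in \calW$ the function $xF^{(\delta)}$
	vanishes at $\infty$, and has poles only among $0$, $1$ and the roots of $H$.
	The negative exponents $N$ in $F$ and $WF$ have the form $-4^j$, so they
	satisfy $\kro{-N}{m} = 1$.
	Hence for $\delta \neq 1$ there are no poles at $0$ or $1$, which gives (a).

	By (a) and \eqref{eqn:hasse}, $f_1^{(\delta)}$ lies in $\calP_k(\Fm)$ for
	some positive $k \equiv -1 \pmod{2(m-1)}$.
	This is a finite subset of $\calV$ which is stable under $U$.
	As $U$ is bijective on $\calV$, (b) follows.

	Let $I \subseteq \Fm[t]$ be the ideal of polynomials $h$ with
	$h(T) w_1^{(\delta)} = 0$.
	By Proposition~\ref{prop:U} (b), the vanishing in (c) is equivalent to
	$w_n^{(\delta)} = 0$.
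	This holds for some $n \geq 1$ by (b), and by \eqref{eqn:wn} it means that
	$u_n \in I$.
	Since
	\begin{equation}
		\label{eqn:matrix}
		\begin{pmatrix} t & -1/8 \\ 1 & 0 \end{pmatrix}^n
		= \begin{pmatrix} u_{n+1} & -u_n/8 \\ u_n & -u_{n-1}/8 \end{pmatrix},
	\end{equation}
	we have $u_n \in I$ if and only if this invertible matrix is scalar modulo
	$I$.
	Such $n$ are the multiples of the least one.
\end{proof}

\section{Ternary theta series and residues}
\label{sect:theta}

We keep the notation of Lemma~\ref{lem:period}.
Define a linear map $\Lambda : \calW \to \Fm$ by
\begin{equation*}
	\Lambda(f_n) = \Lambda(Wf_n) = (-4)^{-n}, \qquad n \geq 1.
\end{equation*}
This section is devoted to the following result, on which
Theorem~\ref{thm:class} rests.

\begin{prop}
	\label{prop:Lambda}
	Let $m \geq 7$ be a prime, and let $F \in \calW$.
	\begin{enumerate}
		\item We have $F^{(-1)} = 0$ if and only if $xF$ vanishes at the roots
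			of $H$.
			In that case $\Lambda(F) = 0$.
		\item If $m \geq 13$, $m \neq 19$ and $F^{(0)} = 0$, then
			$\Lambda(F) = 0$.
	\end{enumerate}
\end{prop}

For $v = (v_1,v_2,v_3)$ we write $|v|^2 = v_1^2+v_2^2+v_3^2$.
Given a homogeneous harmonic polynomial $P$ of odd degree $\nu$, let
\begin{equation*}
	\Theta_P = \sum_{v \in \Z^3} \kro{v_1 v_2 v_3}{3} P(v) \, q^{|v|^2/3}
	= \sum_{n \geq 1} c_P(n) q^n.
\end{equation*}
Denote
$\epsilon_0 = (1,1,1)$, $\epsilon_1 = (1,-1,-1)$, $\epsilon_2 = (-1,1,-1)$ and
$\epsilon_3 = (-1,-1,1)$.

\begin{lemma}
	\label{lem:theta}
	We have $\Theta_P \in \modf{\nu+3/2}{4}$ and
	$W(4) \Theta_P = (-1)^{(\nu-3)/2} \Theta_P$.
	Furthermore,
	\begin{equation*}
		c_P(1) = 2 \sum_{j=0}^3 P(\epsilon_j), \qquad
		c_P(4^n) = (-2^\nu)^n c_P(1).
	\end{equation*}
\end{lemma}

\begin{proof}
	The Fourier transform of $P(v) e^{-\pi s |v|^2}$ is
	$i^{-\nu} s^{-\nu-3/2} P(v) e^{-\pi |v|^2/s}$, and the Gauss sum of
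	$\kro{\cdot}{3}$ is $i\sqrt3$.
	So Poisson summation gives
	\begin{equation*}
		\Theta_P(\tau) = i^{3-\nu} (-2i\tau)^{-\nu-3/2} \, \Theta_P(-1/4\tau).
	\end{equation*}
	The group $\Gamma_0(4)$ is generated by $-1$, the translation
	$\tau \mapsto \tau+1$, and the conjugate of the latter by
	$\tau \mapsto -1/4\tau$.
	Hence it fixes $\Theta_P/x^{2\nu+3}$.
	As $c_P(n)$ grows polynomially, $\Theta_P$ is holomorphic at the cusps.
	The last claims hold because the integral solutions of
	$|v|^2 = 3 \cdot 4^n$ are the vectors $\pm 2^n \epsilon_j$.
\end{proof}

\begin{lemma}
	\label{lem:harmonic}
	Let $m \geq 7$ be a prime.
	\begin{enumerate}
		\item There is a harmonic $P$ of degree $m$, with coefficients in
			$\Z_{(m)}$, such that $c_P(1) \not\equiv 0 \pmod m$.
		\item If $m \geq 13$ and $m \neq 19$, there is a harmonic $P$ of degree
			$m+2$, with coefficients in $\Z_{(m)}$, such that
			$c_P(1) \not\equiv 0 \pmod m$ and $c_P(mn) \equiv 0 \pmod m$ for
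			every $n$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	For (a) we take
	\begin{equation*}
		P = \begin{cases}
			v_3 \operatorname{Im}(v_1+iv_2)^{m-1}, & m \equiv 3 \pmod 4, \\
			\left(2(m-2) v_3^3 - 3v_3(v_1^2+v_2^2)\right)
			\operatorname{Im}(v_1+iv_2)^{m-3}, & m \equiv 1 \pmod 4.
		\end{cases}
	\end{equation*}
	These polynomials are harmonic and odd in each variable, so
	$c_P(1) = 8P(\epsilon_0)$.
	Up to sign, $P(\epsilon_0)$ equals $2^{(m-1)/2}$ in the first case and
	$(m-5) 2^{(m-1)/2}$ in the second.

	We turn to (b), with $\nu = m+2$.
	The projection of the ternary forms of degree $\nu$ onto the harmonic ones,
	along the multiples of $|v|^2$, is
	\begin{equation*}
		\pr P = \sum_{0 \leq j \leq \nu/2}
		\frac{(-1)^j \, |v|^{2j} \, \nabla^{2j} P}
		{2^j j! \, (2\nu-1)(2\nu-3) \cdots (2\nu-2j+1)}.
	\end{equation*}
	Here $j < m$, and the factors $2\nu-1, 2\nu-3, \dots$ are odd and lie
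	strictly between $m$ and $3m$.
	So $\pr$ is defined over $\Z_{(m)}$, and hence over $\Fmb$.
	Let $e_j(P) = (\pr P)(\epsilon_j)$.
	It suffices to find a form $P$ of degree $\nu$ over $\Fmb$ such that
	\begin{equation}
		\label{eqn:wanted}
		P(v) = 0 \text{ for every } v \in \Fm^3 \text{ with } |v|^2 = 0,
		\qquad \sum_{j=0}^3 e_j(P) \neq 0.
	\end{equation}
	Indeed, these conditions are given by linear forms defined over $\Fm$, so
	they then have a solution over $\Fm$.
	We lift it to $\Z$ and apply $\pr$, which changes it by a multiple of
	$|v|^2$.

	Parametrize the conic $|v|^2 = 0$ by binary quadratic forms.
	This identifies the ternary forms of degree $\nu$, modulo $|v|^2$, with the
	binary forms of degree $2\nu$.
	The linear form $\epsilon_j \cdot v$ becomes a quadratic form
	$Q_j = \xi_j \eta_j$, whose linear factors are independent because
	$|\epsilon_j|^2 = 3 \neq 0$.
	The $Q_j$ are pairwise coprime, because
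	$|\epsilon_j \times \epsilon_k|^2 = 8 \neq 0$ for $j \neq k$.

	The functional $e_j$ kills the multiples of $|v|^2$.
	It is invariant under the rotations fixing $\epsilon_j$, which act by
	$(\xi_j,\eta_j) \mapsto (t\xi_j, t^{-1}\eta_j)$ with $t \in \Fmb^\times$.
	It does not vanish on $\operatorname{Re}(v_1+iv_2)^\nu$.
	Therefore $e_j$ is a nonzero multiple of the coefficient of
	$(\xi_j \eta_j)^\nu$.

	Assume first that $m \neq 13$, and take the parametrization over $\Fm$.
	Let $L$ be the binary form of degree $m+1$ which vanishes on
	$\mathbb P^1(\Fm)$.
	The first condition in \eqref{eqn:wanted} says that $P$ corresponds to $LR$,
	with $R$ of degree $m+3$.
	The plane orthogonal to $\epsilon_j$ is isotropic if and only if $-3$ is a
	square modulo $m$.
	This leads to two cases.
	\begin{itemize}
		\item If $m \equiv 1 \pmod 3$ we take $\xi_j,\eta_j$ defined over $\Fm$.
			Then $L$ is proportional to $\xi_j^m \eta_j - \xi_j \eta_j^m$, and we
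			let $s = 2$.
		\item If $m \equiv 2 \pmod 3$ we take $\xi_j,\eta_j$ conjugate over
			$\mathbb F_{m^2}$.
			Then $L$ is proportional to $\xi_j^{m+1} - \eta_j^{m+1}$, and we let
			$s = 1$.
	\end{itemize}
	In both cases $e_j(LR)$ is a nonzero multiple of the difference between the
	coefficients of $\xi_j^s \eta_j^{m+3-s}$ and $\xi_j^{m+3-s} \eta_j^s$ in $R$.
	In particular it vanishes when $Q_j^{s+1}$ divides $R$.
	Our assumptions on $m$ give $m-3-7s > s$, and we let
	\begin{equation*}
		R = \xi_0^s \, \eta_0^{m-3-7s} \, (Q_1 Q_2 Q_3)^{s+1}.
	\end{equation*}
	Then $e_j(LR) = 0$ for $j = 1,2,3$.
	Also $e_0(LR) \neq 0$, since $R$ is exactly divisible by $\xi_0^s$ and is
	divisible by $\eta_0^{s+1}$.
	So \eqref{eqn:wanted} holds.

	For $m = 13$ we take $P = v_1 v_2 v_3 S^3$, where
	$S = v_1^2 v_2^2 + v_1^2 v_3^2 + v_2^2 v_3^2$.
	The $14$ rational points of the conic are the $6$ points with a zero
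	coordinate and the $8$ points $(1,\pm\rho,\pm\rho^2)$, with $\rho$ a
	primitive cube root of unity.
	The form $P$ vanishes on all of them, and the four numbers $e_j(P)$ agree by
	symmetry.
	To compute $e_0(P)$ we use the parametrization
	$v_j = \rho^j \xi^2 + c\,\xi\eta + \rho^{-j} \eta^2$, with $c^2 = -2$, for
	which $Q_0 = 3c\,\xi\eta$.
	Letting $u = (\xi/\eta)^3 + (\eta/\xi)^3$, we find
	\begin{equation*}
		v_1 v_2 v_3 = (\xi\eta)^3 (u-5c), \qquad S = 3(\xi\eta)^4 (7-2cu).
	\end{equation*}
	So the coefficient of $(\xi\eta)^{15}$ in $P$ is $-27 \cdot 527 c$, which is
	not zero modulo $13$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Lambda}]
	Write $F = x^{-1} r$.
	By Lemma~\ref{lem:fn}, $r$ vanishes at $\infty$ and has poles only at $0$ and
	$1$.
	The same lemma gives
	\begin{equation}
		\label{eqn:polar}
		F + WF = \sum_{n \geq 0} a_n q^{-4^n} + O(1),
		\qquad \text{with} \quad
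		\sum_{n \geq 0} (-2)^n a_n = -\tfrac14 \Lambda(F).
	\end{equation}

	We start with (a).
	If $F^{(-1)} = 0$ then $r$ vanishes at the roots of $H$ by
	Lemma~\ref{lem:orders}, because $-1/2 \equiv (m-1)/2 \pmod m$.

	Conversely, let $\mathcal R = \Z[1/2][\lambda, 1/\lambda, 1/(1-\lambda)]$, and
	suppose that $r/H$ is the reduction of some $h \in \mathcal R$.
	By \eqref{eqn:hasse} we have $F = x^{-m} \cdot x^{1-m} h$.
	The series $x^{1-m} h$ is a weakly holomorphic modular form of weight
	$(1-m)/2$.
	By Bol's identity \cite{bol}, $D^{(m+1)/2}$ takes it to one of weight
	$(m+3)/2$, which lies in $x^{m+3} \mathcal R$ since its coefficients are in
	$\Z[1/2]$.
	So $x^{-3} \Xi DF$ is regular at the roots of $H$, and by
	\eqref{eqn:partial} so is $x^{-3} DF$.
	Hence the same holds for
	\begin{equation*}
		\partial_{-1}\left(xF^{(-1)}\right) = \tfrac12 x^{-3} \left(DF - \Xi DF\right).
	\end{equation*}
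	By Lemma~\ref{lem:period} (a) this function has no other poles, and it
	vanishes at $0$.
	It is therefore zero, and so is $F^{(-1)}$.

	Still assuming that $r$ vanishes at the roots of $H$, let $P$ be as in
	Lemma~\ref{lem:harmonic} (a).
	By Lemma~\ref{lem:theta}, \eqref{eqn:Hsym} and \eqref{eqn:hasse}, modulo $m$
	we have $\Theta_P = x^5 s$, where $Hs$ is a polynomial, $\deg s \leq 1$ and
	$s(1-\lambda) = -s(\lambda)$.
	The differential $rs\omega = F \Theta_P \, dq/q$ is regular away from $0$ and
	$1$.
	Its residues at these points are the constant terms of $F\Theta_P$ and of
	$(WF)\Theta_P$.
	Since $c_P(4^n) \equiv (-2)^n c_P(1)$, the residue theorem and
	\eqref{eqn:polar} give $\Lambda(F) = 0$.

	For (b), let $P$ be as in Lemma~\ref{lem:harmonic} (b).
	Now $\Theta_P = x^9 s$, where $Hs$ is a polynomial, $\deg s \leq 2$ and
	$s(1-\lambda) = s(\lambda)$.
	Both $F$ and $\Theta_P$ vanish on the multiples of $m$, so they are fixed by
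	$D^{m-1}$.
	Write $D^{m-2} F = x^{-5} \tilde r$ and $D^{m-2} \Theta_P = x^5 \tilde s$,
	with $\tilde r, \tilde s \in \Fm(\lambda)$.
	Then $\partial_{-5} \tilde r = r$ and $\partial_5 \tilde s = s$.
	With $e = (m-5)/2$, these equations read
	\begin{equation*}
		d\left(H^e \tilde r\right) = H^e r \omega, \qquad
		d\left(H^{-e} \tilde s\right) = H^{-e} s \omega.
	\end{equation*}
	Consider the rational differential
	\begin{equation*}
		\phi = \tilde r s \omega = H^e \tilde r \cdot d\left(H^{-e} \tilde s\right).
	\end{equation*}
	Expand $H^e \tilde r$ in a local parameter at a point other than $0$ and $1$.
	The terms whose exponent is divisible by $m$ contribute an exact differential
	to $\phi$.
	The sum of the other terms has order $1 + \ord(H^e r\omega)$, so it
	contributes a differential of order $1 + \ord(rs)$.
	We have $\ord(rs) \geq -1$ at every such point, including $\infty$ and the
	roots of $H$.
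	Hence $\phi$ has no residue there.

	The residue of $\phi$ at $0$ is the constant term of $x^{-5} \tilde r \Theta_P$.
	The residue at $1$ is that of $-x^{-5} \tilde r(1-\lambda) \Theta_P$, and
	$D(-x^{-5} \tilde r(1-\lambda)) = WF$.
	As $\Theta_P$ vanishes on the multiples of $m$, the sum of the two residues
	is
	\begin{equation*}
		-\sum_{n \geq 0} a_n 4^{-n} c_P(4^n) = -c_P(1) \sum_{n \geq 0} (-2)^n a_n.
	\end{equation*}
	Again the residue theorem and \eqref{eqn:polar} give $\Lambda(F) = 0$.
\end{proof}

\section{Proofs}
\label{sect:proofs}

We first treat the existence statements.
The next lemma uses a Hecke operator of integral weight to remove poles, as is
done modulo $m$ in \cite[Sect. 4]{rsvz}.

\begin{lemma}
	\label{lem:holo}
	Let $m$ be an odd prime, let $s \geq 1$, and let $k = 5m^{s-1}(m-1) - 1$.
	Then the reduction of $U(m) f_{-1}$ modulo $m^s$ lies in
	$\calP_k(\Z/m^s\Z)$, and $U$ is invertible on this module.
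\end{lemma}

\begin{proof}
	Let $E = xy^4/16 \in q + q^2\Z[[q]]$.
	Then $G = E^{m^s} f_{-1}$ belongs to $\calP_{5m^s-1}(\Z[1/2])$ and is
	divisible by $E^{m^s-1}$.
	Its weight is an integer larger than $s$, so
	$T(m) G \equiv U(m) G \pmod{m^s}$.
	The correspondence $T(m)$ fixes each cusp of $\Gamma_0(4)$, and the order of
	$T(m)G$ at a cusp is at least $1/m$ times that of $G$.
	So $T(m)G$ involves only monomials $x^a y^{4b}$ with
	$a, b \geq (m^s-1)/m$.
	That is, $T(m) G = E^{m^{s-1}} g$ with $g \in \calP_k(\Z[1/2])$.
	Since $E(q)^{m^s} \equiv E(q^m)^{m^{s-1}} \pmod{m^s}$, we also have
	$U(m) G \equiv E^{m^{s-1}} U(m) f_{-1}$.
	Hence $U(m) f_{-1} \equiv g \pmod{m^s}$.

	For the last claim it suffices to show that $U$ is injective on
	$\calP_k(\Fm)$.
	We have $mk \equiv -1 \pmod{2(m-1)}$.
	So by \eqref{eqn:hasse} the map $g \mapsto g^m = g(q^m)$, which commutes with
	$U$, embeds $\calP_k(\Fm)$ in $\calV$, where $U$ is injective.
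\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
	Let $m^s$ be the exact power of a prime $m$ dividing $M$.
	The module in Lemma~\ref{lem:holo} is free of rank at most $2M$, so $U^K$
	acts trivially on it if $K$ is the order of $\GL_{2M}(\Z/M\Z)$.
	Hence for $m \mid N$ the coefficients of $q^N$ and of $q^{4^{jK} N}$ in
	$f_{-1}$ are congruent modulo $m^s$.
	By Corollary~\ref{coro:fminus}, with $\K = \Q$, the first is zero for
	$N \equiv 3 \pmod 8$, and the second is $\pm\pb(4^{jK-1} N)$.
\end{proof}

\begin{lemma}
	\label{lem:plus}
	Let $m \geq 7$ be a prime, and let $\kappa = (m-3)/2$.
	There is a form $g$ in the plus space of weight $\kappa + 1/2$, with
	coefficients in $\Z_{(m)}$, such that for $mn \equiv 3 \pmod 8$ and
	$j \geq 0$ the coefficient of $q^{4^j mn}$ in $f$ is congruent modulo $m$ to
	that of $q^n$ in $u_{j+1}(T(4)) g$.
\end{lemma}

\begin{proof}
	By \eqref{eqn:master}, the series $f^+ = 2Wf_1 + f/2 \in \calS$ satisfies
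	\begin{equation}
		\label{eqn:fplus}
		f^+ = f_{[0]} + f_{[3]} + \tfrac14 f(q^4) + \tfrac14 Y^{-1}.
	\end{equation}
	Let $g = U(m) f^+$, which lies in $\calP_{m-2}(\Fm)$ by
	Lemma~\ref{lem:cartier}.
	The series $g^m = (f^+)^{(0)}$ vanishes on the class $1 \bmod 8$, so
	$W(g^m) = 2U(g^m)$ by Proposition~\ref{prop:U} (c).
	By \eqref{eqn:Hsym} and \eqref{eqn:hasse} we have
	$W(g^m) = \pm (W(4) g)^m$.
	Thus, in the notation of Proposition~\ref{prop:kohnen}, $Qg = \pm g/2$.
	Since $\alpha/2 \equiv \pm 1/4 \pmod m$, the form $g$ is a multiple of
	$(Q+\alpha/2) g$.
	So it lifts to the plus space.

	Write $f = \sum a(N) q^N$ and $g = \sum c(n) q^n$, and let
	$N = mn \equiv 3 \pmod 8$.
	The exponents in $Y^{-1}$ are congruent to $7$ modulo $8$, so
	\eqref{eqn:fplus} gives
	\begin{equation*}
		c(4^j n) \equiv a(4^j N) + \tfrac14 a(4^{j-1} N) \pmod m,
	\end{equation*}
	where $a(N/4) = 0$.
	On the other hand, modulo $m$ we have
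	$\kro{(-1)^\kappa n}{2} 2^{\kappa-1} \equiv -1/4$ and
	$2^{2\kappa-1} \equiv 1/8$.
	So \eqref{eqn:hecke}, \eqref{eqn:un} and induction on $j$ show that
	$c(4^j n)$ is congruent to the coefficient of $q^n$ in
	$(u_{j+1} + \tfrac14 u_j)(T(4)) g$.
	Comparing the two formulas, the claim follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
	By \eqref{eqn:matrix}, $K_m$ exists and $\chi_m$ divides $u_{jK_m}$ modulo
	$m$ for every $j \geq 1$.
	By Proposition~\ref{prop:kohnen}, $\chi_m(T(4))$ annihilates the plus space.
	The result follows from Lemma~\ref{lem:plus}.

	As for Table~\ref{tab:Km}, the Eisenstein series gives the root $9/8$ of
	$\chi_m$ modulo $m$, at which $u_n = 1 + 8^{-1} + \cdots + 8^{1-n}$.
	For $m = 7, 11, 13, 17, 19, 23, 29$ this first vanishes at
	$n = 7, 10, 4, 8, 6, 11, 28$.
	For $m = 19, 23, 29$ there is a second, different root, namely $216$, $456$,
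	$-48$.
	There $u_n$ first vanishes at $n = 18, 11, 30$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1317}]
	There are no cusp forms of level $1$ and weight $10$ or $14$.
	So the form $g = \sum c(n) q^n$ of Lemma~\ref{lem:plus} satisfies
	$T(\ell^2) g = (1+\ell^{m-4}) g$.
	For $n$ prime to $\ell$, \eqref{eqn:hecke} gives
	\begin{align*}
		c(\ell^3 n) & = \left(1+\ell^{m-4}\right) c(\ell n), \\
		c(\ell^2 n) & = \left(1+\ell^{m-4} - \kro{-n}{\ell} \ell^{(m-5)/2}\right) c(n).
	\end{align*}
	Both claims follow from the case $j = 0$ of Lemma~\ref{lem:plus}.
\end{proof}

We now prove the classification.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
	Let $K_{m,\delta}$ be as in Lemma~\ref{lem:period} (c).
	That lemma shows that the stated conditions are sufficient.

	Conversely, suppose that the congruence holds.
	Let $N_0 = 4^{j-1} N$ be a positive member of the progression, with
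	$j \geq 1$ and $4 \nmid N$.
	We apply Lemma~\ref{lem:radu} (a) to the subprogression through $N_0$ with
	difference $2^b m$, for large $b$.
	It shows that $f_{j-1}^{(\delta)}$ vanishes on the class of $N$ modulo $8$ if
	$N$ is odd, and on the class of $N$ modulo $16$ if $N$ is even.
	By Proposition~\ref{prop:U} and Lemma~\ref{lem:period} we get
	$F^{(\delta)} = 0$, where
	\begin{equation*}
		F = \begin{cases}
			f_j - Wf_j, & N \equiv 3 \pmod 8, \\
			f_j + Wf_j, & N \equiv 7 \pmod 8, \\
			2f_j - Wf_{j-1}, & N \equiv 1, 2 \pmod 4.
		\end{cases}
	\end{equation*}
	By Lemma~\ref{lem:fn}, in each case $q^{-4^{j-1}}$ appears in $WF$, and hence
	in $W(F^{(1)})$.
	So $\delta \neq 1$.

	Next we exclude the second and third cases.
	By Lemma~\ref{lem:period} (b), for this purpose we can increase $j$ by a
	period and assume that $j \geq 2$.
	Then $F \in \calW$, and $\Lambda(F)$ equals $2(-4)^{-j}$ in the second case
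	and $6(-4)^{-j}$ in the third.
	This contradicts Proposition~\ref{prop:Lambda}, unless $m = 19$ and
	$\delta = 0$.
	In that case the constant term of $F$, which is $1+b_j$ or $2-b_{j-1}$, must
	vanish.
	But modulo $19$ the sequence $b_n$ cycles through $1, 17, 0, 5, 8, 6$, so it
	never takes the values $-1$ or $2$.

	Thus every positive member of the progression has the form $4^{j-1} N$ with
	$N \equiv 3 \pmod 8$, and $K_{m,\delta}$ divides $j$ by
	Lemma~\ref{lem:period} (c).
	If $a \leq 2j$, the progression would also contain $4^{j-1}(N+4m)$, with
	$N + 4m \equiv 7 \pmod 8$.
	Hence $a \geq 2j+1$.
	Then $B \equiv N_0 \pmod{2^{2j+1}}$, so $B$ has the required form.
\end{proof}

\begin{rmk}
	\label{rmk:periods}
	By Theorem~\ref{thm:prime}, $K_{m,0}$ divides $K_m$.
	It is the least $n \geq 1$ with $U(m) w_n = 0$, a condition on the rational
	function $r_n$ which \eqref{eqn:proj} makes explicit.
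	By Proposition~\ref{prop:Lambda} (a), $K_{m,-1}$ is the least $n \geq 1$
	such that $r_n(\lambda) - r_n(1-\lambda)$ vanishes at the roots of $H$, that
	is, at the supersingular values of $\lambda$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
	We begin with the existence, for which at odd primes we use Yang's argument
	\cite{yang}.
	Let $m^s$ be the exact power of a prime $m$ dividing $M$.
	For odd $m$, Lemma~\ref{lem:holo} shows that $U(m) f$ is congruent modulo
	$m^s$ to a form $g = \sum c(n) q^n \in \modf{k/2}{4} \cap \Z[[q]]$, with
	$k \geq 3$ odd.
	For $m = 2$ the same holds for $f$ itself, with $g = x^{2^{s+1}-1}$.

	Let $\ell \neq m$ be an odd prime, and consider the matrix of operators
	$\smat{T(\ell^2) & -\ell^{k-2} \\ 1 & 0}$.
	By \eqref{eqn:hecke} and induction, the lower left entry of its $j$-th power
	takes $g$ to a form whose coefficient of $q^{\ell n}$ is $c(\ell^{2j-1} n)$,
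	for every $n$ prime to $\ell$.
	Modulo $m^s$ the matrix is invertible, so it has finite order.
	Let $K$ be a common multiple of these orders, for $m \mid M$ and
	$\ell \in \Sigma$, and of the integers that Theorem~\ref{thm:odd} attaches to
	the odd prime powers $m^s$.
	Then $m^s$ divides $\pb(N)$ whenever $\ell^{2K-1}$ exactly divides $N$,
	provided that $m \mid N$ in case $m$ is odd.

	Let $L$ be the product of the odd primes in $\Sigma$.
	If $2 \notin \Sigma$ we take the progression $L^{2K-1}(Ln+1)$.
	If $2 \in \Sigma$ we take $4^{K-1} L^{2K-1} (8Ln+b)$, where $0 < b < 8L$ is
	prime to $L$ and $Lb \equiv 3 \pmod 8$.
	Given a prime $m \mid M$, either $\Sigma$ contains an odd prime
	$\ell \neq m$, and the previous paragraph applies, or $\Sigma = \{2,m\}$ with
	$m$ odd, and Theorem~\ref{thm:odd} applies.
	So we obtain a congruence modulo $M$.

	For the converse, by Lemma~\ref{lem:radu} (b) it remains to exclude a
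	congruence modulo a prime $m \geq 7$ whose difference is a power of $m$.
	Suppose that there is one, and let $m^e$ exactly divide some positive member
	of the progression.
	Let $G = U(m)^e f$, reduced modulo $m$.
	It is nonzero, as its constant term is $1$.
	By Lemma~\ref{lem:radu} (a), applied to a subprogression, $G^{(1)} = 0$ or
	$G^{(-1)} = 0$.

	If $e$ is even, then $G = x^{-1} r \in \calS$ by Lemma~\ref{lem:cartier}.
	As $G$ is a power series, the only possible poles of $r$ are simple ones at
	the roots of $H$.
	Lemma~\ref{lem:orders} excludes the orders $-1$ and $0$ at these roots.
	So $r$ has zeros but no poles, which is impossible.

	If $e$ is odd, then $G = x^{m-2} p$ with $p$ a polynomial of degree smaller
	than that of $H$.
	At a root of $H$ where $p$ does not vanish, $\partial_{m-2} p$ has a pole.
	Hence $DG \neq 0$, and so $D^2 G = x^{m+6} h \neq 0$, where
	$h = \partial_{m+2} \partial_{m-2} p$.
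	Since $-1 + (m+2)/2 \equiv 0 \pmod m$, the function $h$ has order at least
	$-1$ at every root of $H$.
	Lemma~\ref{lem:orders}, applied to $D^2 G$, excludes the orders $-1$ and $0$,
	because $(m+6)/2 \equiv 3 \pmod m$ and $3 \leq (m-1)/2$.
	So $h$ is a polynomial divisible by $\lambda(1-\lambda) H$.
	This contradicts $\deg h \leq \deg p + 2$.
\end{proof}

We end with three of the four congruences conjectured in \cite[Sect. 4]{wei}.

\begin{coro}
	\label{coro:wei}
	We have
	\begin{align*}
		\pb(16n) & \equiv 0 \pmod{7}
		&& \text{if } n \equiv 3 \pmod 8 \text{ and } \kro n7 = 1, \\
		\pb(17 \cdot 11^2 n) & \equiv 0 \pmod{17}
		&& \text{if } n \equiv 3 \pmod 8 \text{ and } \kro n{11} = -1, \\
		\pb(23 \cdot 13^2 n) & \equiv 0 \pmod{23}
		&& \text{if } n \equiv 5 \pmod 8 \text{ and } \kro n{13} = 1.
	\end{align*}
\end{coro}

\begin{proof}
	From $f_1 = (X+Y)^3/(X-Y)^4$ we compute
	\begin{equation*}
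		r_1 = \frac1{1-\lambda}, \qquad
		r_2 = \frac{1 + 125\lambda + 323\lambda^2 + 63\lambda^3}{(1-\lambda)^4}.
	\end{equation*}
	For $m = 7$ the roots of $H$ are $-1$, $2$ and $1/2$.
	The values of $r_1+r_2$ at $-1$ and $2$ are $9$ and $2046$, which agree
	modulo $7$.
	So $(w_1+w_2)^{(-1)} = 0$ by Proposition~\ref{prop:Lambda} (a); that is,
	$(T+1) w_1^{(-1)} = 0$.
	As $u_3 \equiv t^2-1 \pmod 7$, we get $w_3^{(-1)} = 0$.
	The first congruence now follows from Proposition~\ref{prop:U} (b).

	The second is the case $m = 17$, $\ell = 11$ of
	Theorem~\ref{thm:1317} (b).

	For the third, note that the two eigenvalues of $T(2)$ in weight $20$ are
	distinct modulo $23$.
	So the form $g$ of Lemma~\ref{lem:plus} is a sum of two $23$-integral
	eigenforms.
	The eigenvalues of $T(13)$ in weight $20$ are $1+13^{19}$ and $50421615062$,
	and both are congruent to $13^9 \equiv 3$ modulo $23$.
	We conclude by \eqref{eqn:hecke} and Lemma~\ref{lem:plus}.
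\end{proof}

\begin{rmk}
	Theorem~\ref{thm:class} does not cover the differences $2^a m^b$ with
	$b \geq 2$.
	Our method would require $\Lambda(F) = 0$ whenever some power of $U(m)$ kills
	$F$, and we have not proved this.
	Nor have we treated the congruence modulo $19$ conjectured in \cite{wei}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{abr}
S.~Ahlgren, O.~Beckwith and M.~Raum,
\emph{Scarcity of congruences for the partition function},
arXiv:2006.07645.

\bibitem{ahlgren-boylan}
S.~Ahlgren and M.~Boylan,
\emph{Arithmetic properties of the partition function},
Invent. Math. \textbf{153} (2003), 487--502.

\bibitem{andersen}
N.~Andersen,
\emph{Classification of congruences for mock theta functions and weakly
holomorphic modular forms},
arXiv:1307.0169.

\bibitem{bol}
G.~Bol,
\emph{Invarianten linearer Differentialgleichungen},
Abh. Math. Sem. Univ. Hamburg \textbf{16} (1949), 1--28.

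\bibitem{borwein}
J.~M. Borwein and P.~B. Borwein,
\emph{Pi and the AGM},
Wiley, New York, 1987.

\bibitem{cswz}
W.~Y.~C. Chen, L.~H. Sun, R.-H. Wang and L.~Zhang,
\emph{Ramanujan-type congruences for overpartitions modulo $5$},
arXiv:1406.3801.

\bibitem{chen-xia}
W.~Y.~C. Chen and E.~X.~W. Xia,
\emph{Proof of a conjecture of Hirschhorn and Sellers on overpartitions},
Acta Arith. \textbf{163} (2014), 59--69.

\bibitem{corteel-lovejoy}
S.~Corteel and J.~Lovejoy,
\emph{Overpartitions},
Trans. Amer. Math. Soc. \textbf{356} (2004), 1623--1635.

\bibitem{deligne-rapoport}
P.~Deligne and M.~Rapoport,
\emph{Les sch\'emas de modules de courbes elliptiques},
Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

\bibitem{dewar}
M.~Dewar,
\emph{Non-existence of Ramanujan congruences in modular forms of level four},
arXiv:0910.0065.

\bibitem{hs}
M.~D. Hirschhorn and J.~A. Sellers,
\emph{Arithmetic relations for overpartitions},
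J. Combin. Math. Combin. Comput. \textbf{53} (2005), 65--73.

\bibitem{hs12}
M.~D. Hirschhorn and J.~A. Sellers,
\emph{An infinite family of overpartition congruences modulo $12$},
Integers \textbf{5} (2005), A20.

\bibitem{igusa}
J.~Igusa,
\emph{Class number of a definite quaternion with prime discriminant},
Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958), 312--314.

\bibitem{kiming-olsson}
I.~Kiming and J.~B. Olsson,
\emph{Congruences like Ramanujan's for powers of the partition function},
Arch. Math. (Basel) \textbf{59} (1992), 348--360.

\bibitem{kohnen}
W.~Kohnen,
\emph{Modular forms of half-integral weight on $\Gamma_0(4)$},
Math. Ann. \textbf{248} (1980), 249--266.

\bibitem{niwa}
S.~Niwa,
\emph{On Shimura's trace formula},
Nagoya Math. J. \textbf{66} (1977), 183--202.

\bibitem{ono}
K.~Ono,
\emph{Distribution of the partition function modulo $m$},
Ann. of Math. \textbf{151} (2000), 293--307.

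\bibitem{radu}
C.-S. Radu,
\emph{Proof of a conjecture by Ahlgren and Ono on the non-existence of certain
partition congruences},
Trans. Amer. Math. Soc. \textbf{365} (2013), 4881--4894.

\bibitem{ramanujan}
S.~Ramanujan,
\emph{Congruence properties of partitions},
Math. Z. \textbf{9} (1921), 147--153.

\bibitem{rsvz}
N.~C. Ryan, N.~Sirolli, J.~C. Villegas-Morales and Q.-Y. Zheng,
\emph{Explicit families of congruences for the overpartition function},
Ramanujan J. \textbf{65} (2024), 1631--1649.

\bibitem{treneer}
S.~Treneer,
\emph{Congruences for the coefficients of weakly holomorphic modular forms},
Proc. London Math. Soc. \textbf{93} (2006), 304--324.

\bibitem{wei}
X.~Wei,
\emph{New Ramanujan-type congruences for overpartitions modulo $11$ and $13$},
arXiv:2603.08510.

\bibitem{yang}
Y.~Yang,
\emph{Congruences of the partition function},
arXiv:0904.2530.

\end{thebibliography}

\end{document}
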